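\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cases}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Convergence of forced mean curvature flow]{Large time convergence of level-set mean curvature flow with arbitrary forcing and the Neumann boundary condition}
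\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the level-set equation for forced mean curvature flow with the homogeneous Neumann boundary condition in a smooth bounded domain of $\R^n$, $2\le n\le 7$. For every smooth forcing term and every continuous initial datum, we prove that the solution converges as $t\to\infty$. No convexity, coercivity, sign or genericity assumption is made. The limit may be discontinuous, and convergence holds at every point outside countably many smooth stable hypersurfaces of prescribed mean curvature. The global Lipschitz estimate, which is false in this generality, is replaced by a curvature estimate which is uniform in time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the behavior as $t\to\infty$ of the viscosity solution to
\begin{numcases}{}
u_t=|Du|\div\Big(\frac{Du}{|Du|}\Big)+c(x)|Du| & in $\Omega\times(0,\infty)$, \label{eq:1}\\
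\partial_\nn u=0 & on $\partial\Omega\times(0,\infty)$, \label{eq:2}\\
u(\cdot,0)=u_0 & on $\ol\Omega$. \label{eq:3}
\end{numcases}
Here $\Omega\subset\R^n$ is a bounded domain with smooth boundary and outer unit normal $\nn$. We assume $c\in C^\infty(\ol\Omega)$ and $u_0\in C(\ol\Omega)$. Each superlevel set of $u$ moves with outer normal velocity $V=c-H$, where $H$ is the mean curvature, and its boundary meets $\partial\Omega$ at a right angle. This motion is the gradient flow of
\[
\cE(F)=\Per(F;\Omega)-\int_F c\,dx .
\]

Convergence of $u(\cdot,t)$ is known when the gradient is bounded uniformly in time. Giga, Ohnuma and Sato \cite{GOS} treated convex domains with $c\equiv0$. Jang, Kwon, Mitake and Tran \cite{JKMT} treated general domains under a coercivity condition which requires in particular $c^2>n|Dc|$. Both papers show that the gradient can otherwise grow without bound. In that case, convergence was obtained in \cite{JKMT} for radial solutions and for a planar example, with discontinuous limits.

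The obstacle to a general result is the following. The flow is a contraction in $C(\ol\Omega)$, but its orbits need not be precompact there. They are precompact in $L^1(\Omega)$, but the decay of the energy only gives subsequential limits. A gradient flow of a smooth functional can drift forever along a continuum of critical points. Moreover, the level sets may develop singularities, collide with each other or with $\partial\Omega$, and accumulate with multiplicity.

We prove convergence for all $\Omega$, $c$ and $u_0$ in dimensions up to seven. A \emph{stationary hypersurface} is a smooth connected hypersurface $\Gamma$ immersed in $\ol\Omega$, with a unit normal $\nu$, such that $H=\div_\Gamma\nu=c$ and $\Gamma$ meets $\partial\Omega$ orthogonally along $\partial\Gamma\subset\partial\Omega$. It may touch itself or $\partial\Omega$ tangentially. It is \emph{stable} if the second variation of $\cE$ is nonnegative. Set
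\[
v^*(x)=\limsup_{y\to x,\ t\to\infty}u(y,t),\qquad v_*(x)=\liminf_{y\to x,\ t\to\infty}u(y,t).
\]
These are, respectively, a viscosity subsolution and a viscosity supersolution to
\begin{equation}\label{eq:stat}
-|Dv|\div\Big(\frac{Dv}{|Dv|}\Big)-c(x)|Dv|=0\ \text{ in }\Omega,\qquad \partial_\nn v=0\ \text{ on }\partial\Omega .
\end{equation}

\begin{theorem}\label{thm:conv}
Let $2\le n\le7$. For every $\eta>0$, the set $\{v^*-v_*\ge\eta\}$ is contained in finitely many compact stable stationary hypersurfaces. Consequently, the limit
\[
v(x)=\lim_{y\to x,\ t\to\infty}u(y,t)
\]
exists outside a countable union of such hypersurfaces, and $u(\cdot,t)\to v$ in $L^p(\Omega)$ for all $p<\infty$.
\end{theorem}

The exceptional hypersurfaces do occur, by \cite[Corollary 1.5 and Theorem 6.1]{JKMT}. If there is no compact stable stationary hypersurface, the convergence is uniform.

The proof rests on a substitute for the global Lipschitz estimate. An \emph{$r$-disc centered at $x$} is a set
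\[
\{x+z+f(z)e:\ z\perp e,\ |z|<r\},\qquad |e|=1,\quad f(0)=0,\quad Df(0)=0,\quad \|D^2f\|_{L^\infty}\le 1/r .
\]
We extend $u$ to a neighborhood of $\ol\Omega$ by even reflection along the normal lines of $\partial\Omega$.

\begin{theorem}\label{thm:disc}
Let $2\le n\le 7$. There are $r_0>0$ and a modulus $\omega$, with $\omega(0+)=0$, such that the following holds. For all $x\in\ol\Omega$, $t\ge0$ and $r\le r_0$, there are $r$-discs $D^+$, $D^-$ centered at $x$ with
\begin{equation}\label{eq:disc}
u(\cdot,t)\ge u(x,t)-\omega(r)\ \text{ on }D^+,\qquad u(\cdot,t)\le u(x,t)+\omega(r)\ \text{ on }D^- .
\end{equation}
For the dense class of regular initial data defined in Section \ref{sec:prelim}, one can take $\omega(r)=C\sqrt r$.
\end{theorem}

Thus $u$ can lose continuity only across hypersurfaces of bounded curvature. The restriction $n\le7$ comes from the regularity theory of stable minimal hypersurfaces. We do not know whether Theorem \ref{thm:conv} holds for $n\ge8$. We also do not give a formula for $v$ in terms of $u_0$, such as the radial formula in \cite{JKMT}.

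\medskip
The argument has three parts. First, we study sequences of solutions which satisfy \eqref{eq:disc}. If an interval of levels collapses at one point, then it collapses along a complete smooth stationary hypersurface. After shrinking the interval, the collapsed levels form finitely many ordered sheets.

Second, we prove Theorem \ref{thm:disc} by blowing up at the worst scale. The main point is that collapsed hypersurfaces in the blow-up are flat. A nonflat one is unstable, so the collapsed levels were exponentially closer together at earlier times. Since $u_t$ is bounded, a thin layer of levels moves at a speed controlled by its thickness. Its total displacement in the past is therefore small, and the instability persists back to $t=0$, where there are no thin layers.

Third, we return to the original scale and let the sheets evolve classically. They almost minimize $\cE$ among the sets lying between two levels of $u$. This prevents collisions. It also traps the sheets near their limits, including the degenerate ones, so that they are barriers for $u$ at all later times.

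\medskip
We now mention related work and the ideas that we borrow. The level-set method was developed in \cite{CGG,ES}, and for the Neumann problem in \cite{GS}. Further results on large time behavior with forcing are in \cite{GMT,GTZ,J}. Ilmanen, Sternberg and Ziemer \cite{ISZ} treated the unforced Dirichlet problem, and Lemma \ref{lem:liouville} follows their use of obstacle problems. White \cite{W} showed that mean convex flows converge to stable minimal hypersurfaces, and he used the theory of such hypersurfaces to analyze static blow-ups. For unforced flows in closed $3$-manifolds, Mramor and Sun \cite{MrS} proved subsequential convergence, and uniqueness of strictly stable limits by barriers. The effect of instability on the spacing of level sets is also central in the work of Colding and Minicozzi \cite{CM} on the first singular time in $\R^3$. The principle that most orbits of an order-preserving flow approach equilibria goes back to Hirsch \cite{Hi}. His theory requires compact orbits and strong monotonicity, and both fail here.

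\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects energy estimates and facts about graphs and minimal hypersurfaces. Section \ref{sec:collapse} describes collapsed level sets. Theorem \ref{thm:disc} is proved in Section \ref{sec:reg}, and Theorem \ref{thm:conv} in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:prelim}

From now on $2\le n\le7$. An \emph{interval} is a compact interval of positive length. We write $J\Subset I$ if $J\subset\operatorname{int}I$, and $T_I$ for the truncation of real numbers to $I$.

We call $\partial\Omega$ the \emph{wall}. Near the wall we use Fermi coordinates, in which the wall is a hyperplane and the reflection is linear. A smooth change of coordinates maps a small $r$-disc to a hypersurface containing an $r/C$-disc with the same center. Hence \eqref{eq:disc} can be used in Fermi coordinates and at reflected points, at the cost of changing $\omega$.

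\subsection{Viscosity solutions and energy estimates}
We use the following standard facts \cite{G,GS}.
\begin{itemize}
\item The comparison principle holds for semicontinuous subsolutions and supersolutions. In particular, the flow is a contraction in $C(\ol\Omega)$.
\item If $\Theta$ is continuous and nondecreasing, then $\Theta(u)$ is a solution.
\item The characteristic function of $\{u\ge\theta\}$ is a subsolution. So is that of a closed region whose boundary moves classically by $V=c-H$ with the right angle condition.
\end{itemize}
Since $-u$ solves the problem with forcing $-c$, each statement on superlevel sets has a counterpart for sublevel sets.

We call $u_0$ \emph{regular} if $u_0\in C^\infty(\ol\Omega)$, $\partial_\nn u_0=0$, and
\[
\mathcal H^{n-1}(\{u_0=\theta\}\cap B_r(x))\le Cr^{n-1}\quad\text{for a.e. $\theta$ and all $x$, $r$.}
\]
Regular data are dense in $C(\ol\Omega)$. Indeed, let $g$ be smooth with $\partial_\nn g=0$. By Sard's theorem, there are smooth nondecreasing functions $\Theta$, uniformly close to the identity, which are locally constant near the critical values of $g$. Then $\Theta(g)$ is regular. For regular data, \cite[Theorem 1.1]{JKMT} gives
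\begin{equation}\label{eq:lip}
|u_t|\le M\ \text{ for all }t,\qquad |Du|\le C_T\ \text{ for }t\le T .
\end{equation}
For a function $g$, put $\cE(g)=\int_\Omega(|Dg|-cg)\,dx$.

\begin{lemma}\label{lem:energy}
Let $u_0$ be smooth with $\partial_\nn u_0=0$. Then $\cE(u(\cdot,t))\le\cE(u_0)$, and
\begin{equation}\label{eq:static}
\lim_{t\to\infty}\|u(\cdot,t+s)-u(\cdot,t)\|_{L^1}=0\quad\text{for every }s>0 .
\end{equation}
If $u_0$ is regular, then for all intervals $I$ and all $x,r,t$,
\begin{equation}\label{eq:area}
\int_{\Omega\cap B_r(x)}|DT_Iu(\cdot,t)|\le C|I|r^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u^\ep$ solve $u^\ep_t=W(\div\xi+c)$ with \eqref{eq:2}--\eqref{eq:3}, where $W=(\ep^2+|Du^\ep|^2)^{1/2}$ and $\xi=Du^\ep/W$. It is smooth for $t>0$, and $u^\ep\to u$ uniformly on bounded time intervals \cite[Section 2]{JKMT}. We have
\[
\frac{d}{dt}\int_\Omega(W-cu^\ep)=-\int_\Omega\frac{(u_t^\ep)^2}{W}.
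\]
This gives the energy inequality. It also bounds $\sup_{t\le T}\int W$ and $\int_0^T\!\int (u^\ep_t)^2/W$ by $\int|Du_0|+C\osc u_0+o(1)$ as $\ep\to0$. By the Cauchy--Schwarz inequality,
\[
\sum_{k\ge0}\ \sup_{s,s'\in[k,k+1]}\|u(\cdot,s)-u(\cdot,s')\|_{L^1}^2<\infty ,
\]
which implies \eqref{eq:static}.

For \eqref{eq:area}, we replace $u$ by $\Theta(u)$, where $\Theta$ is a smooth approximation of $T_I/|I|$. It then suffices to show that the bounds $\osc u_0\le C$ and $\int_{B_r}|Du_0|\le Cr^{n-1}$ imply $\int_{B_r}|Du(\cdot,t_0)|\le C'r^{n-1}$ for all $t_0$. We use Huisken's monotonicity argument \cite{Hu}; see \cite{E} for a version with boundary.

Let $\rho\ge0$ with $\partial_\nn\rho=0$, and put $G=\div\xi+\xi\cdot D\rho/\rho$. Integrating by parts and using $\div(W(\mathrm{Id}-\xi\otimes\xi))=-(\div\xi)Du^\ep$, we get
\[
\frac d{dt}\int\rho W=\int W\big(\cQ\rho-\rho G^2-c\rho G\big)\le\int W\Big(\cQ\rho+\frac{c^2}4\rho\Big),
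\]
where $\cQ\rho=\rho_t+(\mathrm{Id}-\xi\otimes\xi):D^2\rho+(\xi\cdot D\rho)^2/\rho$. Take
\[
\rho=\tau^{-(n-1)/2}e^{-q/4\tau}\chi(q)^2,\qquad \tau=t_0+r^2-t,
\]
with a cutoff function $\chi$. If $q=|x-x_0|^2$, then $\cQ\rho\le0$ where $\chi=1$.

For $x_0$ on the wall, let $q$ be the squared norm in Fermi coordinates centered at $x_0$, and cut off at a fixed radius. Then $\partial_\nn\rho=0$, and
\[
\cQ\rho\le C\big(q^{1/2}\tau^{-1}+q^{3/2}\tau^{-2}\big)\rho+C\le C\tau^{-3/4}\rho+C .
\]
For the last inequality, distinguish the cases $q\le\tau^{5/6}$ and $q>\tau^{5/6}$. Integration from $t=(t_0-1)_+$ proves the bound for balls centered on the wall.

It remains to consider $d=\dist(x_0,\partial\Omega)\ge2r$. Take $q=|x-x_0|^2$ and cut off at radius $d$. Then $\cQ\rho\le Cd^{-n-1}\mathbf 1_{B_d(x_0)}$. We integrate from $t=(t_0-d^2)_+$ and use the previous case with radius $2d$.
\end{proof}

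\subsection{Graphs over a stationary hypersurface}
Let $\Gamma$ be stationary. A \emph{transversal field} is a smooth line field which makes an angle less than $\pi/8$ with the normal of $\Gamma$, and which is invariant under the reflection near the wall. Its integral curves are called \emph{fibers}. We parametrize the fiber through $q\in\Gamma$ in the direction of $\nu$ by the arclength $s$ of a smooth reflection invariant metric. The words ``above'' and ``below'' refer to $s$.

The graph $s=f(q,t)$ moves by $V=c-H$ with the right angle condition if and only if
\begin{equation}\label{eq:graph}
f_t=\cF[f]=a^{kl}(q,f,\nabla f)\nabla_{kl}f+b(q,f,\nabla f)\ \text{ on }\Gamma,\qquad \partial_\nn f=0\ \text{ on }\partial\Gamma .
\end{equation}
Here $\cF[0]=0$. Where $\Gamma$ is tangent to the wall, we define $\cF$ by a smooth extension of $c$, so that graphs are allowed to leave the domain. The linearization $L=\cF'[0]$ is self-adjoint in a weighted $L^2$ space. A compact $\Gamma$ is stable exactly when the largest eigenvalue of $L$ is nonpositive.

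Let $K\subset\Gamma$ be a compact connected domain whose double across $\partial\Gamma$ has smooth, possibly empty, boundary. The \emph{parabolic boundary} of $K\times[0,\tau]$ consists of $K\times\{0\}$ and the lateral boundary, without the Neumann part.

\begin{lemma}\label{lem:exist}
Let $\Lambda,\tau,\ep>0$, and let $K'\subset K\times[0,\tau]$ be compact and disjoint from the parabolic boundary. There is $\delta>0$ with the following property. Change the metric, keeping its Fermi form, and the forcing by at most $\delta$ in $C^5$. Let $\partial_\nn g=0$, $\|g\|_{C^{1,1}}\le\Lambda$ and $|g|\le\delta$. Then \eqref{eq:graph} has a solution on $K\times[0,\tau]$ which equals $g$ on the parabolic boundary, is classical elsewhere, and satisfies
\[
\sup_t\|f(\cdot,t)\|_{C^{1,1/2}(K)}\le\ep,\qquad\|f\|_{C^3(K')}\le\ep .
\]
If $K=\Gamma$, the solution continues with these bounds, the second one for $t\ge1$, as long as $|f|\le\delta$.
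\end{lemma}

\begin{proof}
Modify the coefficients outside a small neighborhood of $f=0$, $\nabla f=0$, so that $b$ is bounded and $a^{kl}$ is uniformly close to $a^{kl}(q,0,0)$. Even reflection gives a Dirichlet problem on the double of $K$. The $W^{2,1}_p$ estimates and Schauder's fixed point theorem \cite{L} give an even solution, bounded in $W^{2,1}_p$ for a large $p$. As $\delta\to0$, these solutions converge to the solution with zero data, which is zero. Hence the modification is inactive for small $\delta$. The $C^3$ bound follows from the Schauder estimates for the Neumann problem. For the last statement, apply the same estimates on successive time intervals.
\end{proof}

We use the maximum principle in the following form. Let $A$ be a relatively open and closed subset of $\{u\ge\theta\}$ in a space-time cylinder over $K$. Suppose that $A$ avoids the upper ends of the fibers. Its \emph{top}
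\[
a(q,t)=\max\{s:(q,s,t)\in A\},\qquad \max\emptyset=-\infty,
\]
is a viscosity subsolution of \eqref{eq:graph} away from the lower ends. If a lower end lies on the wall, then $a$ is a subsolution there too, because a test function $\varphi(q,t)-s$ has positive outer normal derivative. The \emph{bottom} of a piece of $\{u\le\theta\}$ is a supersolution in the same way.

If a subsolution $a\le f$ touches a classical solution $f$ off the parabolic boundary, then $a=f$ up to that time, by the strong maximum principle and Hopf's lemma. The proof only uses test functions close to $f$. In particular, $a<f$ on the parabolic boundary implies $a<f$ everywhere.

\subsection{Interposition and a Liouville theorem}
We quote two results. The first is Ilmanen's lemma \cite{I}. The local quantitative form below follows from \cite{Be} after multiplication by a cutoff function.

\begin{lemma}\label{lem:ilmanen}
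Consider two nonempty families of functions on $B_2\subset\R^{n-1}$, with $C^{1,1}$ norms at most $\Lambda$. Suppose that each member of the first family lies below each member of the second. Then there is a function $g$ between the two families on $B_1$ with $\|g\|_{C^{1,1}}\le C\Lambda$.
\end{lemma}

The second is the curvature estimate of Schoen and Simon \cite{SS}; see also \cite[Theorems 1 and 2]{B}. It is trivial for $n=2$.

\begin{theorem}\label{thm:SS}
Let $\Gamma\ni0$ be a smooth, properly embedded, two-sided, stable minimal hypersurface in $B_R\subset\R^n$, $n\le7$, with area at most $\Lambda R^{n-1}$. Then its second fundamental form satisfies $|A|\le C(\Lambda)/R$ in $B_{R/8}$. In particular, a complete connected one with Euclidean area growth is a hyperplane.
\end{theorem}

\begin{lemma}\label{lem:liouville}
Let $w\in C(\R^n)$ be a viscosity solution of $|Dw|\div(Dw/|Dw|)=0$ with $\int_{B_R}|Dw|\le CR^{n-1}$ for all $R$. Then $w$ is a function of one linear coordinate.
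\end{lemma}

\begin{proof}
Let $w(y)<\mu<\lambda<w(x)$. We claim that $\{\mu\le w\le\lambda\}$ contains a hyperplane which meets the segment $[x,y]$.

Fix a large $R$. Let $P$ and $Q$ be the closed $\ep$-neighborhoods of $\{w\ge\lambda\}$ and $\{w\le\mu\}$. Choose $\ep$ so small that, in $B_R$, the levels in the middle third of $[\mu,\lambda]$ avoid $P\cup Q$. Let $F$ minimize the perimeter in $B_R$ among the sets which contain $P$ and avoid $Q$ there. By the coarea formula, $\Per(F;B_R)\le CR^{n-1}$.

The obstacles are unions of $\ep$-balls. Adding or removing such a ball increases the perimeter by at most $n/\ep$ times the change of volume. So $F$ is an almost minimizer of perimeter. As $n\le7$, $\partial F$ is a $C^{1,\alpha}$ hypersurface with bounded mean curvature \cite[Part III]{M}, and hence it is of class $W^{2,p}$.

Off the obstacles, $H=0$. Near $P$, outer variations give $H\ge0$. Since $P$ is a subsolution, $H\le0$ at the points of $\partial F\cap P$ where $\partial F$ is twice differentiable. The same argument applies to $Q$. Thus $\partial F$ is a smooth minimal hypersurface. By the strong maximum principle, a component which touches one obstacle is contained in it, and so it avoids the other. Every component can therefore be varied to at least one side, which implies stability. Letting $R\to\infty$ in Theorem \ref{thm:SS} proves the claim.

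Hyperplanes obtained from disjoint intervals are disjoint. Comparing with two fixed disjoint intervals, we see that the hyperplanes of all sufficiently short intervals are parallel to one hyperplane $\Pi$. If $x-y$ were parallel to $\Pi$ and $w(y)<w(x)$, the hyperplane of the claim would contain $x$ and $y$. This is impossible.
\end{proof}

\section{Collapsed level sets}\label{sec:collapse}

To avoid repeated extraction of subsequences, we fix a free ultrafilter on $\mathbb N$. All limits in $j$, including $o(1)$, are taken along it. The phrase ``for large $j$'' means for a set of indices in it. Every sequence in a compact set then converges, and the stability of viscosity solutions holds with the usual proof.

Let $u$ be a solution with regular initial datum. We consider two types of sequences.
\begin{itemize}
\item[(S)] \emph{Shifts}: $u_j(x,t)=u(x,t_j+t)$ with $t_j\to\infty$. Here $X=\ol\Omega$.
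\item[(B)] \emph{Blow-ups}: $u_j(x,t)=(u(x_j+r_jx,t_j+r_j^2t)-\theta_j)/m_j$ with $m_j>0$, $r_j\to0$, $t_j/r_j^2\to\infty$ and $r_j^2/m_j\to0$. If $\dist(x_j,\partial\Omega)/r_j$ stays bounded, we use Fermi coordinates, and $X$ is a closed half-space. Otherwise $X=\R^n$.
\end{itemize}
In type (B), the metrics tend to the Euclidean metric and the forcing terms tend to zero. So ``stationary'' means minimal in this case.

In both types $|\partial_tu_j|\le M$ and \eqref{eq:area} hold. In type (B), we also have $\sup|\partial_tu_j|\to0$. We write $u_j(x)=u_j(x,0)$. The sequence is \emph{admissible} if the functions $u_j(\cdot)$ satisfy \eqref{eq:disc} with a common modulus $\omega$. Throughout this section, $(u_j)$ is admissible.

\subsection{Jump points}
Let $\ol u(p)$ and $\ul u(p)$ be the largest and the smallest value of $\lim u_j(x_j)$ over all sequences $x_j\to p$. We say that the sequence \emph{jumps across $I$ at $p$} if $I\subset[\ul u(p),\ol u(p)]$. Such points form a closed set $Z_I$.

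Two disjoint $r$-discs whose centers are at distance $d\ll r$ have tangent planes which differ by $O(\sqrt{d/r})$. Let $x_j,y_j\to p$ with $\lim u_j(x_j)>\lim u_j(y_j)$. For small $r$, the disc $D^+$ at $x_j$ and the disc $D^-$ at $y_j$ are disjoint. So their tangent planes have a common limit $\Pi_p$. Comparison with sequences which realize $\ol u(p)$ and $\ul u(p)$ shows that $\Pi_p$ depends only on $p$. For the same reason, $\Pi_p$ is continuous on $Z_I$. On the wall it is invariant under the reflection, so it is orthogonal or tangent to the wall.

The same reasoning applies to radii which tend to zero slowly enough. This gives the following fact, for any field transversal to $\Pi_p$.
\begin{equation}\label{eq:slide}
\parbox{0.85\textwidth}{If $\ell_j$ are fibers through points tending to $p$, then $x_j$ and $y_j$ can be moved onto $\ell_j$ along discs of radius $o(1)$, without lowering $\lim u_j(x_j)$ or raising $\lim u_j(y_j)$.}
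\end{equation}
A point which leaves $X$ in this process is reflected back.

\begin{definition}
Let $I=[\mu,\lambda]$, $p\in Z_I$, and let $\nu$ be a unit normal of $\Pi_p$. An \emph{$N$-chain} consists of sequences $x^1_j,y^1_j,\dots,x^N_j,y^N_j\to p$ with
\[
\lim u_j(x^i_j)\ge\lambda,\qquad\lim u_j(y^i_j)\le\mu ,
\]
lying in this order on arcs in $X$ whose tangents make an angle at most $\pi/4$ with $\nu$. Let $N_I(p,\nu)$ be the supremum of such $N$, and put $N_I=0$ at all other pairs. Set $\Sigma_I=\{N_I\ge1\}$.
\end{definition}

By \eqref{eq:slide}, the projection of $\Sigma_I$ is $Z_I$.

Fix $p\in Z_I$ and a unit normal $\nu$ of $\Pi_p$. Choose coordinates $(z,s)$ centered at $p$ with $\nu=\partial_s$, in which the wall is absent, vertical ($z_1=0$), or horizontal ($s=0$).

\begin{lemma}\label{lem:prop}
There is $\rho>0$, depending only on $p$, $|I|$, $M$ and $\omega$, with the following property. Let $(p',\nu')$ be close to $(p,\nu)$, and $N_I(p',\nu')\ge N\ge1$. Then $(p',\nu')$ belongs to a stationary graph $G\subset X$ over $\{|z|<\rho\}$, or over its half if the wall is vertical, such that:
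\begin{enumerate}
\item[(i)] if $q\in G$ and $\ell_j$ are fibers through points tending to $q$, then there is an $N$-chain at $q$ lying on $\ell_j$;
\item[(ii)] any two such graphs, with equal or opposite orientations, are weakly ordered;
\item[(iii)] the sequence $u_j(\cdot,t)$ jumps across $I$ on $G$ for $-\rho^2<t\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=|I|/8$. Fix $r$ with $\omega(r)\le\eta/2$, and then $\rho\ll r$ with $M\rho^2\le\eta/2$. Let
\[
\mathcal C=\{|z|\le2\rho,\ |s|\le2\rho,\ |t|\le\rho^2\}.
\]
If the wall is horizontal, we keep only the part of $\mathcal C$ in $X$.

If $u_j(x,t)>\lambda-\eta$ at a point of $\mathcal C$, then $u_j>\lambda-3\eta$ for all $|t|\le\rho^2$ on the $r$-disc $D^+$ of $u_j(\cdot)$ at $x$. We call this a \emph{high disc}. Points with $u_j<\mu+\eta$ give \emph{low discs} in the same way. High discs are disjoint from low discs and from their mirror images. There are discs of both kinds with centers tending to $p$. Hence all these discs are graphs over $\{|z|\le2\rho\}$ with slope $O(\sqrt{\rho/r})$.

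Let $P$ be a component of $\{u_j>\lambda-\eta\}$ in $\mathcal C$, and $Q$ a component of $\{u_j<\mu+\eta\}$. By connectedness, $P$ lies on one side of each low disc, and $Q$ on one side of each high disc. So either all high discs centered in $P$ lie below all low discs centered in $Q$, or the reverse holds. We write $P<Q$ or $Q<P$. The components containing the points of an $N$-chain at $p'$ satisfy
\begin{equation}\label{eq:order}
P^1_j<Q^1_j<P^2_j<\dots<Q^N_j .
\end{equation}
If the wall is vertical, each of them contains the disc at its chain point. It therefore meets the wall and is symmetric. If the wall is horizontal and lies above, then $P^i_j$ does not reach it, since $P^i_j$ lies below the low disc at $y_j^i$ and below its mirror image. Likewise, $Q^i_j$ does not reach a wall lying below.

Fix $i$ and omit it from the notation. Lemma \ref{lem:ilmanen} gives a function $g_j(z)$ between the high discs centered in $P_j$ and the low discs centered in $Q_j$. If the wall is vertical, we average $g_j$ with its reflection. The graph of $g_j$ separates $P_j$ from $Q_j$. After rescaling by $1/\rho$, the function $g_j$ is bounded in $C^{1,1}$, and it is uniformly small if $\rho/r$ and $|p'-p|/\rho$ are small. Apply Lemma \ref{lem:exist} over a flat disc. We obtain a solution $f_j$ of the graph equation on $\{|z|\le\rho,\ |t|\le\rho^2\}$ with boundary data $g_j$.

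Let $a_j$ be the top of $P_j\cap\{u_j\ge\min(\lambda,u_j(x_j))\}$, and $b_j$ the bottom of $Q_j\cap\{u_j\le\max(\mu,u_j(y_j))\}$. They are a subsolution and a supersolution, and $a_j<g_j<b_j$. Hence $a_j<f_j<b_j$. Let $a$ and $b$ be their upper and lower relaxed limits, and let $f=\lim f_j$, $g=\lim g_j$. Then
\[
a\le f\le b,\qquad a\le g\le b .
\]
Since $x_j,y_j\to p'$, we have $a=b$ at the projection of $(p',0)$. The strong maximum principle gives $a=f=b$ for $|z|<\rho$ and $-\rho^2<t\le0$. So $f=g$ there, and the graph $G$ of $g$ is stationary. It lies between the limits of the discs at $x_j$ and $y_j$, so its normal at $p'$ is $\nu'$.

The equalities $a=g=b$ and the bound on $\partial_tu_j$ give (iii). They also show that each $q\in G$ is a limit of points of $P_j$ at time $0$ with $\lim u_j\ge\lambda$, and of points of $Q_j$ with $\lim u_j\le\mu$. By \eqref{eq:slide}, these points can be placed on $\ell_j$, within the same components.

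Any two components $P$ and $Q$ are ordered, which proves (ii). The graphs obtained for $i=1,\dots,N$ are thus ordered, and they touch at $p'$. By the strong maximum principle they coincide. Now (i) follows from \eqref{eq:order}.
\end{proof}

\begin{proposition}\label{prop:leaves}
The set $\Sigma_I$ is a finite union of complete, properly immersed, oriented stationary hypersurfaces, which we call \emph{leaves}. The function $N_I$ is constant on each leaf. The sum of $N_I$ over the leaves is bounded independently of $I$.

In type {\rm(B)}, two leaves are disjoint or differ only by orientation. Each leaf, doubled across its boundary, is a properly embedded minimal hypersurface of $\R^n$ with Euclidean area growth.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:prop}(i) and a diagonal argument, $N_I$ is upper semicontinuous. So $\Sigma_I$ is closed. Distinct graphs of Lemma \ref{lem:prop} with the same orientation are disjoint, by (ii) and the strong maximum principle. By (i), a graph of multiplicity $N$ contributes at least $N|I|-o(1)$ to the variation of $T_Iu_j$ on every vertical line with $|z|\le\rho/2$. By \eqref{eq:area}, there are finitely many graphs, and their multiplicities are finite. Hence $\Sigma_I$ is, near each of its points, a single graph on which $N_I$ is constant.

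The same count in small balls, with the Besicovitch covering theorem and \eqref{eq:area}, gives
\[
\int_{\Sigma_I\cap B_R}N_I\,d\mathcal H^{n-1}\le CR^{n-1},
\]
with $C$ independent of $I$.

In type (S), a leaf $\Gamma$ has bounded mean curvature. The first variation along an extension of $\nn$ gives $|\partial\Gamma|\le C|\Gamma|$. The isoperimetric inequality of Michael and Simon \cite{MS} then gives $|\Gamma|^{(n-2)/(n-1)}\le C|\Gamma|$. So the area of a leaf is bounded below.

In type (B), two local graphs which touch coincide as sets, by (ii) and the strong maximum principle. By the monotonicity formula, each leaf has area at least $R^{n-1}/C$ in $B_R$ for large $R$. In both types, the bound on the total multiplicity follows.
\end{proof}

\subsection{Sheets}
If $J\subset I$, then $N_J\ge N_I$, and every leaf of $\Sigma_I$ is a leaf of $\Sigma_J$. We call $I$ \emph{clean} if $N_J=N_I$ for all intervals $J\subset I$. Every interval contains a clean one, since we can choose a subinterval of maximal total multiplicity.

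\begin{proposition}\label{prop:sheets}
Let $I$ be clean, $Z=Z_I$, and $J\Subset I$.
\begin{enumerate}
\item[(a)] On $X\setminus Z$, the functions $T_Iu_j$ converge locally uniformly to a continuous solution $w$ of the limiting stationary equation. In some neighborhood of $Z$, the function $w$ takes no value in $J$.
\item[(b)] Fix a compact part of $Z$ and a transversal field near it. For large $j$, over this part of each leaf $\Gamma$ there are $N_I(\Gamma)$ graphs, called \emph{$J$-sheets}, with the following properties.

They satisfy the Neumann condition, are bounded in $C^{1,1}$, and tend to zero uniformly. They are embedded, are pairwise disjoint, and meet the wall only along their boundaries. On them $u_j\in J$. They divide a neighborhood independent of $j$ into an \emph{inner region}, where $u_j>\min J$, and an \emph{outer region}, where $u_j<\max J$. Their normals point into the outer region.

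If $J_1,J_2\Subset I$ and $\min J_1>\max J_2$, then the $i$-th $J_1$-sheet lies below the $i$-th $J_2$-sheet. The regions between such corresponding sheets are pairwise disjoint.
\item[(c)] In type {\rm(B)}, given $\tau>0$, the $J$-sheets can be taken to be solutions of the graph equation for $-\tau\le t\le0$ which tend to zero in $C^3$. They have the properties in {\rm(b)} at each time.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: counting.}
A \emph{passage} of $J$ is a closed arc of a fiber in $X$ along which $u_j$ goes from $\max J$ to $\min J$, with values in $\operatorname{int}J$ in between. We orient it in this direction.

Let $p\in Z$. We claim that, in a small box of fibers around $p$ and for large $j$, every fiber contains exactly $N_I(p,\pm\nu)$ passages of $J$ with orientation $\pm\nu$. Moreover, all of them lie within $o(1)$ of the corresponding leaf.

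Lemma \ref{lem:prop}(i) applies to every sequence of fibers, so it gives at least this many passages near the leaves. If every box around $p$ had a fiber with more, a diagonal argument would give $N_J(p,\pm\nu)>N_I(p,\pm\nu)$. This is impossible, since $I$ is clean.

The claim holds for finitely many intervals at once. It remains true when we make the box narrower and keep its height. In particular, if $J\Subset J'\Subset I$, each passage of $J'$ contains exactly one passage of $J$, and there are no others. So the passages of $J$ are disjoint and avoid a horizontal wall.

\medskip
\noindent{\bf Step 2: proof of (a).}
Since $I$ is clean, $Z_{J'}=Z$ for all $J'\subset I$. So $T_I\ol u=T_I\ul u$ off $Z$, which gives the convergence.

In type (B), the limit is stationary because $\partial_tu_j\to0$. In type (S), a jump of $u_j(\cdot,t)$ at a time $t>0$ propagates back to $t=0$, by repeated use of Lemma \ref{lem:prop}(iii). Here we use that all shifts are admissible. This is given by Theorem \ref{thm:disc}, whose proof involves only type (B). Hence $T_Iu_j$ converges locally uniformly on $(X\setminus Z)\times[0,1]$. By \eqref{eq:static}, the limit does not depend on $t$.

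Next, take $J\Subset J'\Subset I$, and intervals $J_\pm\Subset J'$ lying above and below $J$. Suppose that a point of a box has $u_j\in J$ and lies outside all passages of $J'$. Between this point and an adjacent passage of $J'$ on its fiber, there is an additional passage of $J_+$ or of $J_-$. This contradicts Step 1. So in the box, $\{u_j\in J\}$ lies within $o(1)$ of $Z$. Applying this to a slightly larger interval finishes the proof of (a).

\medskip
\noindent{\bf Step 3: proof of (b).}
Take $J''\Subset J$, and $r$ so small that $\omega(r)$ is less than the distance from $J''$ to $\partial J$. Work in a narrow box, and consider the passages of one orientation. If the wall is horizontal, we count passages on the fibers extended by reflection. By symmetry no passage straddles the wall, so the counts are still exact.

Attach the $r$-disc $D^+$ to the initial point of each passage of $J$, and $D^-$ to its final point. These discs cross all fibers of the box. Each $D^+$ is disjoint from each $D^-$. So the discs attached to the $N$ passages on one fiber enclose $N$ disjoint ordered arcs on any other fiber. Each of these arcs contains a passage of $J''$. There are exactly $N$ such passages, so the $i$-th arc contains the $i$-th one. It follows that all discs $D^+$ attached to $i$-th passages lie below all discs $D^-$ attached to $i$-th passages.

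Lemma \ref{lem:ilmanen} gives a graph between these two families, bounded in $C^{1,1}$. It meets each fiber in the $i$-th passage of $J$. This property is preserved under convex combinations. We may therefore make the graph even at a vertical wall, and glue the local graphs by an even partition of unity.

Along a fiber the passages alternate in orientation. After a passage on which $u_j$ decreases, we have $u_j<\max J$ until the next passage. After one on which $u_j$ increases, we have $u_j>\min J$ until the next one. This defines the inner and outer regions in each box. The definitions agree on overlaps, because $\{u_j\in J\}$ lies within $o(1)$ of $Z$. The remaining statements follow from Step 1.

\medskip
\noindent{\bf Step 4: proof of (c).}
Take disjoint intervals $J_1,J_2,J_3\Subset J$ in decreasing order, and corresponding sheets $g^1<g^2<g^3$ over a larger domain. Let $f$ be the solution given by Lemma \ref{lem:exist} on $[-\tau-1,1]$ with data $g^2$.

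Fix $\theta$ strictly between $J_2$ and $J_1$. Let $a$ be the top of the part of $\{u_j\ge\theta\}$ between $g^1$ and $g^3$. Since $\partial_tu_j\to0$, we have $g^1\le a<g^2$ on the whole time interval. The maximum principle gives $f>a\ge g^1$. Similarly $f<g^3$. Between $g^1$ and $g^3$ we have $u_j\in\operatorname{int}J$ at all these times, so $f$ has the required properties.
\end{proof}

\section{Regularity uniform in time}\label{sec:reg}

In this section we prove Theorem \ref{thm:disc}. By the contraction property, it suffices to obtain $\omega(r)=C\sqrt r$ for a regular datum. Suppose that no such $C$ and $r_0$ exist.

Let $\sigma(x,t,r)$ be the infimum of the errors for which the two discs in \eqref{eq:disc} exist. By \eqref{eq:lip}, $\sigma\le C_Tr$ for $t\le T$. So there are $S_j$ such that the finite numbers
\[
K_j=\sup\big\{\sigma(x,t,r)/\sqrt r:\ x\in\ol\Omega,\ t\le S_j,\ r\le1/j\big\}
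\]
tend to infinity. Choose $(x_j,t_j,r_j)$ in this range with $\sigma(x_j,t_j,r_j)\ge m_j:=\frac12K_j\sqrt{r_j}$. Then $r_j/m_j\to0$, and so $t_j>1$ for large $j$ by \eqref{eq:lip}.

Let $u_j$ be the corresponding blow-up, with $\theta_j=u(x_j,t_j)$. It satisfies \eqref{eq:disc} with $\omega(r)=3\sqrt r$ for all $r\le1$ and all $t\le0$. Moreover,
\begin{equation}\label{eq:initial}
|Du_j|=o(1)\quad\text{at the times which correspond to original times in }[0,1].
\end{equation}
Changing the signs of $u$ and $c$ if necessary, we may assume that
\begin{equation}\label{eq:fail}
u_j(0)=0,\quad\text{and there is no $1$-disc centered at $0$ on which }u_j\ge-\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:flat}
For this sequence, every leaf of every $\Sigma_I$ is flat.
\end{proposition}

\begin{proof}
Suppose that a leaf $\Gamma$ is not flat. We may assume that $I$ is clean. We use the normal lines of $\Gamma$ as fibers, so that $L=\Delta_\Gamma+|A|^2$. Fix a small closed ball $B\subset\Gamma$ away from the wall, and levels $\mu<\kappa_1<\kappa_2<\lambda$ in $\operatorname{int}I$.

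A \emph{layer of thickness $d$} for $u_j$ at time $t$ is a pair of continuous functions $\gamma^1<\gamma^2\le\gamma^1+d$ on $B$ such that
\begin{itemize}
\item $u_j(\cdot,t)\ge\kappa_2$ on the graph of $\gamma^1$, and $u_j(\cdot,t)\le\kappa_1$ on the graph of $\gamma^2$;
\item $u_j(x,t)\ge\lambda$ at some point $x$ with $\gamma^1-d\le s\le\gamma^1$;
\item $u_j(y,t)\le\mu$ at some point $y$ with $\gamma^2\le s\le\gamma^2+d$.
\end{itemize}
The last two conditions prevent a loss of levels when we iterate. By Proposition \ref{prop:sheets}(b), there are layers at time $0$ whose thickness and graphs tend to zero.

\medskip
\noindent{\bf Claim.} \emph{There is $\tau>0$ with the following property. Suppose that $u_j$ has a layer of thickness $d_j\to0$ at a time $s_j\le0$, and $\gamma^1_j,\gamma^2_j\to0$. Then, for large $j$, it has a layer of thickness $d_j/2$ at time $s_j-\tau$, whose graphs are within $2d_j$ of the given ones.}
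\medskip

The claim leads to a contradiction. For each $j$, start from the layer at time $0$ and repeat this step as long as possible. The process ends after finitely many steps, since time is bounded below. The thicknesses decrease geometrically, so the total displacement of the graphs is at most four times the initial thickness. Hence the last layers satisfy the hypotheses of the claim, and one more step is possible.

To prove the claim, we first choose $\tau$. By Theorem \ref{thm:SS}, the double of $\Gamma$ is unstable. So there is a compact domain $K\subset\Gamma$, with $B$ in its interior, on which the largest eigenvalue of $L$ is positive. Here we impose the Dirichlet condition on the lateral boundary and the Neumann condition on the wall. Let $C_0\ge1$ be a constant in the Harnack inequality
\[
\sup_Bh(\cdot,t)\le C_0\inf_Bh(\cdot,t+1)
\]
for positive solutions, on $K\times[t-1,t+1]$, of equations with coefficients close to those of $h_t=Lh$. Put $\ep=1/(4C_0)$. Let $\psi$ solve $\psi_t=L\psi$ on $K$ with the above boundary conditions and with a smooth nonzero initial value $0\le\psi\le\ep$ supported in $B$. Choose $\tau>1$ such that $\psi\ge3$ on $B$ for $t\ge\tau-1$.

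Now shift the time $s_j$ to $0$. By \eqref{eq:initial}, the original times of the layers exceed $1$. So the shifted sequence is again an admissible blow-up, and from now on the sets $\Sigma_J$ refer to it.

The set $\Sigma_{[\kappa_1,\kappa_2]}$ contains $B$. By analyticity, $\Gamma$ is one of its leaves. The points $x$ and $y$ show that $\Gamma$ meets $\Sigma_{[\kappa_1,\lambda]}$ and $\Sigma_{[\mu,\kappa_2]}$, so it is also a leaf of these sets. Choose clean intervals inside $(\kappa_2,\lambda)$, $(\kappa_1,\kappa_2)$ and $(\mu,\kappa_1)$, and let $J_1,J_2,J_3$ be intervals in their interiors. Apply Proposition \ref{prop:sheets}(c) on $K\times[-\tau-1,0]$.

For $J_2$, the graph $\gamma^1$ is in the inner region and $\gamma^2$ is in the outer region. So there is a $J_2$-sheet $f^2$ with the orientation of $\Gamma$ such that
\begin{equation}\label{eq:pin}
\gamma^1<f^2(\cdot,t)<\gamma^2\quad\text{on $B$, for }-\tau\le t\le0 .
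\end{equation}
This holds at all these times because $\partial_tu_j\to0$. In the same way, there is a $J_1$-sheet $f^1$ passing between $x$ and $f^2$, and a $J_3$-sheet $f^3$ passing between $f^2$ and $y$. They carry different values of $u_j$, so $f^1<f^2<f^3$ everywhere.

Let $a$ be the top of the part of $\{u_j\ge\lambda\}$ below $f^1$. Let $b$ be the bottom of the part of $\{u_j\le\mu\}$ above $f^3$. Each of the four positive functions
\[
f^1-a,\qquad f^2-f^1,\qquad f^3-f^2,\qquad b-f^3
\]
is at most $2d_j$ at some point of $B\times\{0\}$. We show that each of them is at most $\ep d_j$ at some point of $B\times\{t_0\}$, for $t_0=-\tau$ and for $t_0=1-\tau$.

Consider $f^1-a$; the others are treated in the same way. Fix $C>\sup_K|A|^2$ and put
\[
\tilde f=f^1-d_j\big(\psi(\cdot,t-t_0)-\tfrac12e^{Ct}\big).
\]
The expression in parentheses is a strict subsolution of $h_t=Lh$. Since $f^1\to0$ in $C^3$ and $d_j\to0$, the function $\tilde f$ is a strict supersolution of the graph equation for large $j$. If $f^1-a>\ep d_j$ on $B\times\{t_0\}$, then $a<\tilde f$ on the parabolic boundary of $K\times[t_0,0]$. Hence $a\le\tilde f\le f^1-\frac52d_j$ on $B\times\{0\}$, which is false.

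The differences $f^2-f^1$ and $f^3-f^2$ solve linear equations whose coefficients tend to those of $h_t=Lh$. The bound at time $1-\tau$ and the Harnack inequality show that both are at most $d_j/4$ on all of $B\times\{-\tau\}$. Thus $f^1$ and $f^3$ form a layer of thickness $d_j/2$ at time $-\tau$, with the required points given by $a$ and $b$. By \eqref{eq:pin}, its graphs are within $2d_j$ of the given ones. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
We contradict \eqref{eq:fail}. Choose a clean interval $I\subset(-\frac12,0)$, and $J\Subset I$. If there is a wall, reflect everything across it. By Propositions \ref{prop:leaves} and \ref{prop:flat}, $Z=Z_I$ is a finite union of parallel hyperplanes.

\medskip
\noindent{\bf Case 1: $0\notin Z$.}
Let $S$ be the component of $\R^n\setminus Z$ containing $0$, and let $w$ be as in Proposition \ref{prop:sheets}(a). On $S$, the function $T_Jw$ is constant near each boundary hyperplane. Extended by these constants, it satisfies the assumptions of Lemma \ref{lem:liouville}. Hence it is constant on a hyperplane through $0$. If $Z\ne\emptyset$, this hyperplane can be taken parallel to $Z$, because the extension is constant on a half-space. So it lies in $S$. The constant is $T_Jw(0)=\max J>-\frac12$. By locally uniform convergence, a flat disc contradicts \eqref{eq:fail}.

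\medskip
\noindent{\bf Case 2: $0\in Z$.}
Let $\Pi=\{s=0\}$ be the hyperplane of $Z$ through $0$. Take the $J$-sheets of Proposition \ref{prop:sheets}(c) over $\Pi\cap B_3$, of both orientations, together with their mirror images. Add the two graphs $s=\pm\delta$, for a small fixed $\delta$. Since $u_j(0)>\max J$, the origin lies between two consecutive graphs which bound a part of the inner region. A constant convex combination of these two graphs passes through $0$, and on it $u_j>\min J>-\frac12$. Its first and second derivatives tend to zero. This again contradicts \eqref{eq:fail}.

\medskip
In both cases we used that the rescaled Fermi coordinates converge smoothly to Euclidean coordinates.
\end{proof}

\section{Convergence as time tends to infinity}\label{sec:conv}

Theorem \ref{thm:conv} follows from the next statement.

\begin{proposition}\label{prop:conv}
Let $u_0$ be regular, and let $I$ be clean for the sequence $u_j=u(\cdot,j+\cdot)$. Then all leaves of $\Sigma_I$ are stable, and $I\not\subset[v_*(x_0),v^*(x_0)]$ for every $x_0\notin Z_I$.
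\end{proposition}

\begin{proof}
The sequence is admissible by Theorem \ref{thm:disc}. After an increasing affine change of $u$, we may assume that $I=[-5,5]$. Let $Z=Z_I$, and let $w$ be as in Proposition \ref{prop:sheets}(a). Fix a transversal field near $Z$, which exists because $\Pi_p$ is continuous on $Z$. We use the sheets of the four intervals $\pm[\frac12,1]$ and $\pm[3,4]$.

Let $U$ be a small neighborhood of $Z$ in $\ol\Omega$, divided by these sheets as in Proposition \ref{prop:sheets}(b), such that $x_0\notin\ol U$ and $|w|>4$ on $\ol U\setminus Z$. Fix $\delta>0$, small in terms of $U$, the leaves and the $C^{1,1}$ bound of the sheets.

Let the $[\frac12,1]$-sheets and the $[-1,-\frac12]$-sheets evolve by \eqref{eq:graph}. This gives two families of graphs. Let $T_j\in(0,\infty]$ be the first time at which one of the following happens:
\begin{itemize}
\item some graph has $\max|f|=\delta$;
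\item there is a \emph{collision}: the union of the graphs of one family is no longer embedded, or an interior point of a graph reaches the wall.
\end{itemize}
We shall prove that $T_j=\infty$ for large $j$.

\medskip
\noindent{\bf Step 1: the graphs are barriers.}
Fix one of the two families, with interval $[\alpha,\beta]$, and let $F(t)\subset U$ be its inner region. Near $\partial U$, this region coincides with $\{w>4\}$. Let $|\theta|<4$. Since $w$ is stationary, the set $\ol{F(t)}\cup(\{w\ge\theta\}\setminus U)$ is a subsolution. The comparison principle and its counterpart for sublevel sets give, for $t\le T_j$,
\begin{equation}\label{eq:barrier}
\begin{aligned}
u_j(\cdot,t)&\ge\min(\alpha,\theta)-o(1)&&\text{on }\ol{F(t)}\cup(\{w\ge\theta\}\setminus U),\\
u_j(\cdot,t)&\le\max(\beta,\theta)+o(1)&&\text{on }\ol{U\setminus F(t)}\cup(\{w\le\theta\}\setminus U).
\end{aligned}
\end{equation}
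The errors do not depend on $t$.

\medskip
\noindent{\bf Step 2: the graphs almost minimize the energy.}
We say that a set $G$ is \emph{$(\tau,t)$-intermediate} if
\[
\{u(\cdot,t)\ge\tau\}\subset G\subset\{u(\cdot,t)>-\tau\}.
\]
Let $e(\tau,t)$ be the infimum of $\cE$ over such sets. We claim that
\begin{equation}\label{eq:mono}
e(\tau_2,t_2)\le e(\tau_1,t_1)\quad\text{for }0<\tau_1<\tau_2,\ t_1\le t_2 .
\end{equation}
Indeed, let $G$ be $(\tau_1,t_1)$-intermediate. Approximate its characteristic function, with convergence of the energies, by smooth functions $0\le g\le1$ with $\partial_\nn g=0$. We can arrange that $g=1$ on $\{u(\cdot,t_1)\ge\tau_2\}$ and $g=0$ on $\{u(\cdot,t_1)\le-\tau_2\}$. By comparison, the solution starting from $g$ at time $t_1$ has the corresponding properties at time $t_2$. Lemma \ref{lem:energy} and the coarea formula give \eqref{eq:mono}.

The function $\ul e(\tau)=\inf_te(\tau,t)$ is finite and monotone. Given $\ep>0$, choose $2<\tau_1<\tau_2<\tau_3<3$ with $\ul e(\tau_1)\le\ul e(\tau_3)+\ep$. By \eqref{eq:mono}, for large $j$ there is a $(\tau_2,j)$-intermediate set $G_j$ with $\cE(G_j)\le\ul e(\tau_3)+2\ep$. Put
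\[
E_j(t)=F(t)\cup(G_j\setminus U).
\]
By \eqref{eq:barrier}, this set is $(\tau_3,j+t)$-intermediate for $t\le T_j$.

We next show that $\cE(E_j(0))\le\cE(G_j)+o(1)$. The two sets agree near $\partial U$, and the volume of their symmetric difference tends to zero. The area of each sheet tends to the area of its leaf. On the other hand, $G_j$ contains a neighborhood of each $[3,4]$-sheet and avoids a neighborhood of each $[-4,-3]$-sheet. Take the part of $G_j$ between two corresponding sheets over a leaf $\Gamma$, and add to it everything below, in the coordinates $(q,s)$. The resulting sets converge to $\{s<0\}$. By lower semicontinuity, the perimeter of $G_j$ between the two sheets is at least $|\Gamma|-o(1)$. These regions are disjoint, so the inequality follows.

The energy identity for classical flows now gives, for $t<T_j$,
\begin{equation}\label{eq:almost}
\ul e(\tau_3)\le\cE(E_j(t))=\cE(E_j(0))-\int_0^t\!\!\int V^2,\qquad \cE(E_j(0))\le\ul e(\tau_3)+2\ep+o(1).
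\end{equation}
Here the inner integral is taken over the graphs of the family. The graphs and $T_j$ do not depend on $\ep$. Hence
\begin{equation}\label{eq:diss}
\int_0^{T_j}\!\!\int V^2\to0 .
\end{equation}

\medskip
\noindent{\bf Step 3: there is no collision.}
Suppose that at time $T_j$ two consecutive local graphs, or a graph and its mirror image in the wall, touch at a point $p$. Assume that the region between them is inner; the other case is symmetric. By \eqref{eq:barrier}, $u_j\le1+o(1)$ on both graphs. Fix $r$ with $\omega(r)\le\frac12$.

The two graphs, extended by reflection, are uniformly $C^{1,1/2}$ and tangent at $p$. So in $B_{4\rho}(p)$ they lie within $C\rho^{3/2}$ of a hyperplane. Suppose that $u_j(\cdot,T_j)\ge2$ at a point between them in $B_\rho(p)$. The $r$-disc $D^+$ at this point avoids both graphs, so it stays between them. If $\rho$ is small, the disc is then almost parallel to the hyperplane, and it has to pass through $p$. This is impossible.

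We may therefore remove from $E_j(T_j)$ the part of this region which lies over a ball of radius $\rho/2$ in the hyperplane. The new set is still $(\tau_3,j+T_j)$-intermediate. Its energy is at most
\[
\lim_{t\uparrow T_j}\cE(E_j(t))-C^{-1}\rho^{n-1}+C\rho^{n-1/2}.
\]
Fix a small $\rho$, independently of $j$ and $\ep$. For small $\ep$, this contradicts \eqref{eq:almost} and the definition of $\ul e(\tau_3)$.

Thus, if $T_j<\infty$, some graph has $\max|f|=\delta$ at time $T_j$. By Lemma \ref{lem:exist}, $T_j\to\infty$. By \eqref{eq:diss} and the bounds of that lemma,
\begin{equation}\label{eq:slow}
\sup_{1\le t\le T_j}|\partial_tf|\to0\quad\text{for each of the graphs}.
\end{equation}
In particular, the limit of a graph along any sequence of times in $[0,T_j]$ is stationary.

\medskip
\noindent{\bf Step 4: stable leaves.}
Let $\Gamma$ be a stable leaf. We show that no graph over $\Gamma$ reaches $\max|f|=\delta$. We use the usual foliation near a possibly degenerate stable hypersurface; see for instance \cite{So}.

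Let $\varphi>0$ be the normalized principal eigenfunction of $L$. All other eigenvalues are negative. By the implicit function theorem, there are functions $\phi_s=s\varphi+O(s^2)$ and numbers $k(s)$ with
\[
\cF[\phi_s]=k(s)\varphi,\qquad\partial_\nn\phi_s=0,\qquad\langle\phi_s,\varphi\rangle=s .
\]
Every stationary graph which is small in $C^3$ equals some $\phi_s$ with $k(s)=0$. Fix $s_0>0$ such that $\phi_{-s_0}<0<\phi_{s_0}$, and $\max|\phi_s|<\delta$ for $|s|\le s_0$.

Suppose that a graph $f$ over $\Gamma$ has $\max|f|=\delta$ at time $T_j$, for large $j$. Its limit at these times is some $\phi_s$ with $|s|>s_0$, say $s>s_0$. At some earlier times we then have $\langle f,\varphi\rangle=s_0$. The limit at those times is stationary, so $k(s_0)=0$. But then $\phi_{s_0}$ is a stationary solution lying above $f(\cdot,0)$. Hence $f\le\phi_{s_0}$ up to time $T_j$, which contradicts $s>s_0$.

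\medskip
\noindent{\bf Step 5: unstable leaves.}
Let $\Gamma$ be an unstable leaf, with principal eigenfunction $\varphi>0$ and eigenvalue $2\kappa>0$. Let $f^1<f^2$ be corresponding graphs of the two families over $\Gamma$, and put $h=f^2-f^1$. For $t\ge1$, $h$ solves a linear equation with coefficients close to those of $h_t=Lh$. Since $\delta$ is small, $e^{\kappa t}\varphi$ is a subsolution of this equation. Thus
\begin{equation}\label{eq:growth}
e^{-\kappa t}\min_\Gamma\frac{h(\cdot,t)}{\varphi}\quad\text{is nondecreasing on }[1,T_j].
\end{equation}
As $h\le2\delta$, the existence of an unstable leaf implies $T_j<\infty$.

The limits of $f^1$ and $f^2$ at the times $T_j$ are ordered stationary graphs. If they were distinct, their difference would be positive and independent of time. This is excluded by the argument which gave \eqref{eq:growth}. So $\max h(\cdot,T_j)\to0$. By \eqref{eq:growth} and the Harnack inequality,
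\[
\max h(\cdot,t)\le o(1)\,e^{-\kappa(T_j-t)}\quad\text{for }2\le t\le T_j-1 .
\]

By \eqref{eq:barrier}, $u_j\ge\frac14$ on $f^1$ and $u_j\le-\frac14$ on $f^2$. Since $|\partial_tu_j|\le M$, the graphs $f^1(\cdot,t)$ and $f^2(\cdot,t')$ do not meet when $|t-t'|\le1/(4M)$. So $f^1(\cdot,t)<f^2(\cdot,t')$ for such times, and consequently
\[
|f^i(\cdot,t)-f^i(\cdot,t')|\le h(\cdot,t)+h(\cdot,t'),\qquad i=1,2 .
\]
Summing over time steps, we find that $f^1$ and $f^2$ move by $o(1)$ on $[2,T_j-1]$. The same holds on $[0,2]$ by Lemma \ref{lem:exist}, and on $[T_j-1,T_j]$ by \eqref{eq:slow}. So no graph over $\Gamma$ reaches $\max|f|=\delta$.

\medskip
\noindent{\bf Step 6: conclusion.}
By Steps 3--5, $T_j=\infty$ for large $j$. By Step 5, there is then no unstable leaf. Moreover, \eqref{eq:barrier} holds for all $t\ge0$. If $w(x_0)\ge0$, the choice $\theta=-1$ gives $v_*(x_0)\ge-1$. If $w(x_0)\le0$, the choice $\theta=1$ gives $v^*(x_0)\le1$. In both cases $[-5,5]\not\subset[v_*(x_0),v^*(x_0)]$.
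\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Assume first that $u_0$ is regular. Cover the range of $u_0$ by finitely many intervals of length $\eta/3$, and choose a clean interval in each of them. If $v^*(x)-v_*(x)\ge\eta$, then $[v_*(x),v^*(x)]$ contains one of these clean intervals $I$. By Proposition \ref{prop:conv}, $x\in Z_I$. By Propositions \ref{prop:leaves} and \ref{prop:conv}, $Z_I$ is a finite union of compact stable stationary hypersurfaces.

For a general $u_0\in C(\ol\Omega)$, choose a regular datum within $\eta/4$ of it. The two solutions remain within $\eta/4$ of each other. So $\{v^*-v_*\ge\eta\}$ is contained in the corresponding set of the regular solution, with $\eta/2$ in place of $\eta$.

Finally, taking $\eta=1/k$ for $k\in\mathbb N$ shows that $v^*=v_*$ outside countably many hypersurfaces, and hence almost everywhere. Since $|u|\le\max|u_0|$, convergence in $L^p$ follows by dominated convergence.
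\end{proof}

\end{document}
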